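\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\even}{{\mathbf e}}
\newcommand{\odd}{{\mathbf o}}
\newcommand{\cz}{\widetilde{\zeta}}
\newcommand{\DE}{\mathcal{DE}_k}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\title{Double Eisenstein series, Eichler integrals,\\ and a theorem of Kaneko and Tasaka}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kaneko and Tasaka that the double Eisenstein series of level $2$ with even indices are linearly independent and that their span contains the cusp forms on $\Gamma_0(2)$. The proof inserts the Eichler integral of a cusp form into a counting identity of Liouville type.
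\end{abstract}

\section{Introduction}

In \cite{kt}, M.~Kaneko and K.~Tasaka carried the work of H.~Gangl, M.~Kaneko and D.~Zagier \cite{gkz} over to level $2$. They attached double Eisenstein series to the numbers
\[
\zeta^{\odd\odd}(r,s)=\sum_{\substack{m>n>0\\ m,n:\ \mathrm{odd}}}\frac1{m^rn^s},
\]
and proved that the series of weight $k=r+s$ with $r,s$ even are linearly independent and span a space containing the cusp forms on $\Gamma_0(2)$ \cite[Theorem~5]{kt}. Their proof rests on three results: the regularized double shuffle relations for three families of double Eisenstein series, a theorem on the formal double zeta space, and the spanning theorem of \"O.~Imamo\=glu and W.~Kohnen \cite{ik} for products of two Eisenstein series. The last of these depends on Rankin's method and Eichler--Shimura theory. H.~Yuan and J.~Zhao \cite{yz} later extended the double shuffle relations to level $N$, and K.~Kina \cite{kina} obtained a level $4$ analogue of the theorem by computing periods. In level $1$, H.~Bachmann and J.-W.~van Ittersum \cite{bi} recently proved the spanning theorem by a $2$-adic argument, and asked for elementary proofs in higher level.

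Here we prove the theorem of Kaneko and Tasaka (Theorem~\ref{main} and its corollary) without any of those three results. We first show directly that certain products of Eisenstein series form a basis of the modular forms vanishing at the cusp $0$ (Theorem~\ref{basis}). The new step is to use the periods of a cusp form as the coefficients of a combination of these products. A bijection gives the Fourier expansion of the combination, and one reads off from it that the combination is non-zero. Neither Petersson products nor Hecke operators occur. From the theory of modular forms we take only the transformation law of the Eisenstein series of level $1$, generators of $\Gamma_0(2)$, the dimension formula, and Hecke's bound for Fourier coefficients. The theorem then follows from the harmonic product and, as in \cite{kt}, a look at imaginary parts.

The two theorems of \cite{kt} that we bypass are of interest in themselves, and the appendix contains short proofs of both. It is not used in \S\S2--3. Numbered references to \cite{kt} are to the arXiv version of December 2011.

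\section{Products of Eisenstein series of level $2$}

In \S\S2--3, $k\ge4$ is even, $w=k-2$, and $r,s$ are positive even integers. When $r$ and $s$ occur together we assume $r+s=k$, and $\sum_r$ runs over $r=2,4,\dots,k-2$. We write $q=e^{2\pi i\tau}$ and $D=q\,d/dq$.

The Eisenstein series of level $1$ and its transformation law are
\[
E_r(\tau)=\frac{\zeta(r)}{(2\pi i)^r}+\frac1{(r-1)!}\sum_{c,m>0}c^{r-1}q^{cm}\in\Q[[q]],\qquad
E_r\Bigl(-\frac1\tau\Bigr)=\tau^rE_r(\tau)-\delta_{r,2}\frac{\tau}{4\pi i}.
\]
In level $2$ we use
\[
G_r(\tau)=E_r(2\tau)-2^{-r}E_r(\tau),\qquad
H_r(\tau)=E_r(\tau)-E_r(2\tau)=\frac1{(r-1)!}\sum_{\substack{c,m>0\\ m:\ \mathrm{odd}}}c^{r-1}q^{cm}.
\]
In the notation of \cite{kt}, $G_r$ is $G_r^\odd=(2\pi i)^{-r}G_r^{(i\infty)}$. Put
\[
P_{r,s}=G_rG_s+\frac{\delta_{r,2}}{8s}DG_s+\frac{\delta_{s,2}}{8r}DG_r,\qquad
Q_{r,s}=H_rH_s+\frac{\delta_{r,2}}{4s}DH_s+\frac{\delta_{s,2}}{4r}DH_r .
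\]
Let $M_k^0(2)$ be the space of modular forms of weight $k$ on $\Gamma_0(2)$ that vanish at the cusp $0$. Let $S_k(2)$ be the subspace of cusp forms, and recall that $\dim S_k(2)=[k/4]-1$.

\begin{prop}\label{fricke}
We have $G_k(-1/2\tau)=\tau^kH_k(\tau)$ and $P_{r,s}(-1/2\tau)=\tau^kQ_{r,s}(\tau)$. The functions $G_k$ and $P_{r,s}$ belong to $M_k^0(2)$.
\end{prop}

\begin{proof}
Put $\kappa=1/(8\pi i\tau)$. The transformation law and its derivative give
\[
G_r\Bigl(-\frac1{2\tau}\Bigr)=\tau^r(H_r-\delta_{r,2}\kappa),\qquad
(DG_r)\Bigl(-\frac1{2\tau}\Bigr)=2\tau^{r+2}\bigl(DH_r+4r\kappa H_r-4\delta_{r,2}\kappa^2\bigr).
\]
In $P_{r,s}$ the terms containing $\kappa$ cancel, which proves the formulas. Since $H_k$ and $Q_{r,s}$ are $q$-series without constant term, $G_k$ and $P_{r,s}$ are invariant in weight $k$ under $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ and vanish at $0$. They are $q$-series themselves, and this matrix together with $\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ generates $\Gamma_0(2)$.
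\end{proof}

The constant term of $G_k$ is non-zero, so $M_k^0(2)=\C G_k\oplus S_k(2)$ has dimension $[k/4]$. This is also the number of pairs $(r,s)$ with $r\le s$.

\begin{thm}\label{basis}
1) We have $\sum_rP_{r,s}=\frac{k-1}2\,G_k$.

2) The $P_{r,s}$ with $r\le s$ form a basis of $M_k^0(2)$.
\end{thm}

This is essentially the basis theorem which Tasaka \cite{t} obtained from \cite{ik} and the double shuffle relations, and from which he deduced the conjecture of Chan and Chua on sums of squares. We prove it with two lemmas.

Let $\phi$ be an even function on $\R$ of period $1$, and set
\[
\Phi(a,c)=c^w\phi(a/c)\quad(c\ne0),\qquad \Phi(a,0)=0,\qquad
R(a,b)=\Phi(a,b+a)-\Phi(a,b-a).
\]
The function $\Phi$ is even in each variable and satisfies $\Phi(a+c,c)=\Phi(a,c)$. Hence each of the two terms of $R(a,b)$ is symmetric in $a$ and $b$. The following identity is of a type going back to Liouville \cite{l}, and its proof is the classical one for such identities (compare Skoruppa \cite{s}). All summation variables are positive integers.

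\begin{lem}\label{liouville}
For every $n\ge1$,
\[
\sum_{\substack{ax+by=n\\ x,y:\ \mathrm{odd}}}R(a,b)
=\sum_{\substack{cm=n\\ m:\ \mathrm{odd}}}c^w\Bigl(\sum_{a=1}^c\phi(a/c)-m\,\phi(0)\Bigr).
\]
\end{lem}

\begin{proof}
Consider the solutions of $az+cy=n$ with $z$ even and $y$ odd. Write $[\mathcal C]$ for the sum of $\Phi(a,c)$ over those which satisfy a condition $\mathcal C$.

In $\sum\Phi(a,b+a)$, the terms with $x>y$ give $[a<c]$ on putting $c=b+a$, $z=x-y$. In $\sum\Phi(a,b-a)$, the terms with $b>a$ give $[y<z]$ on putting $c=b-a$, $z=x+y$, and the terms with $a=b$ vanish. By the symmetry $(a,x)\leftrightarrow(b,y)$, the left-hand side is therefore
\[
\sum_{\substack{cm=n\\ m:\ \mathrm{odd}}}\ \sum_{a=1}^{c-1}\Phi(a,c)+2[a<c]-2[y<z],
\]
where the first sum comes from $x=y=m$. The bijection $(a,y)\mapsto(a+c,y-z)$ shows that $[y>z]=[a>c]$. As $y\neq z$, taking complements gives $[y<z]=[a\le c]$. So the last two terms add up to $-2[a=c]$. Finally, $a=c$ means $n=cm$ with $m=z+y$ odd, and such an $m$ arises from $(m-1)/2$ pairs $(z,y)$. Thus $2[a=c]=\sum(m-1)c^w\phi(0)$, and the lemma follows because $\phi(1)=\phi(0)$.
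\end{proof}

Now take $\lambda\in\C$ and $f=\sum_{n>0} f_nq^n\in S_k(2)$, and choose
\[
\phi(t)=\lambda+\sum_{n>0}\frac{f_n}{n^{k-1}}\cos2\pi nt .
\]
If $f\ne0$, then $k\ge8$. Hecke's bound $f_n=O(n^{k/2})$ thus shows that $\phi$ is continuously differentiable.

\begin{lem}\label{key}
There are numbers $\rho_r$, depending linearly on $(\lambda,f)$, such that
\begin{equation}\label{poly}
R(a,b)=\sum_r\rho_r\frac{a^{r-1}b^{s-1}}{(r-1)!\,(s-1)!}\qquad(a,b\in\R).
\end{equation}
They satisfy
\begin{equation}\label{formula}
\sum_r\rho_rQ_{r,s}=\sum_{c>0}A(c)\frac{q^c}{1-q^{2c}},\qquad\text{where}\quad
A(c)=\lambda c^{k-1}+\sum_{j>0}\frac{f_{cj}}{j^{k-1}} .
\end{equation}
\end{lem}

\begin{proof}
The Eichler integral $F(\tau)=\sum f_nn^{1-k}q^n$ is a constant multiple of $\int_\tau^{i\infty}f(z)(z-\tau)^w\,dz$. By the substitution $z\mapsto z/(2z+1)$, the difference
\[
(2\tau+1)^wF\Bigl(\frac{\tau}{2\tau+1}\Bigr)-F(\tau)
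\]
is a constant multiple of $\int_{-1/2}^{i\infty}f(z)(z-\tau)^w\,dz$, a polynomial in $\tau$ of degree at most $w$. Since $F$ is continuous up to the real line, we may put $\tau=a/(b-a)$ with real $a\neq\pm b$. We find that
\[
U(a,b)=(b+a)^wF\Bigl(\frac a{b+a}\Bigr)-(b-a)^wF\Bigl(\frac a{b-a}\Bigr)
\]
is a homogeneous polynomial of degree $w$. As $\phi(t)=\lambda+\frac12(F(t)+F(-t))$, we have
\[
R(a,b)=\lambda\bigl((b+a)^w-(b-a)^w\bigr)+\tfrac12\bigl(U(a,b)-U(-a,b)\bigr).
\]
This also holds for $a=\pm b$, because $\phi$ is bounded and so $\Phi$ is continuous on $\R^2$. The right-hand side is odd in $a$, which proves \eqref{poly}.

By \eqref{poly}, the left-hand side of Lemma~\ref{liouville} is the coefficient of $q^n$ in $\sum_r\rho_rH_rH_s$. On its right-hand side we have $c^w\sum_{a=1}^c\phi(a/c)=A(c)$, since $\sum_{a=1}^c\cos(2\pi na/c)$ is $c$ if $c\mid n$ and $0$ otherwise. Hence
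\[
\sum_r\rho_rH_rH_s+(w-1)!\,\phi(0)\,DH_w=\sum_{c>0}A(c)\frac{q^c}{1-q^{2c}} .
\]
Differentiating $R(a,1)=(1+a)^w\phi\bigl(\frac a{1+a}\bigr)-(1-a)^w\phi\bigl(\frac a{1-a}\bigr)$ at $a=0$ gives $\rho_2=2\,w!\,\phi(0)$, and $\rho_w=\rho_2$ by symmetry. So the coefficient of $DH_w$ above is $(\rho_2+\rho_w)/(4w)$, as \eqref{formula} requires.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basis}]
For $\lambda=1$ and $f=0$ we have $\rho_r=2\,w!$ for all $r$. Then \eqref{formula} reads $2\,w!\sum_rQ_{r,s}=(k-1)!\,H_k$, which is 1) by Proposition~\ref{fricke}.

For 2), it suffices to show that the linear map $(\lambda,f)\mapsto\sum_r\rho_rQ_{r,s}$ on $\C\oplus S_k(2)$ is injective. Indeed, the $Q_{r,s}$, and hence the $P_{r,s}$, then span a space of dimension at least $[k/4]$.

Let $(\lambda,f)$ be in the kernel. Then $A(c)=0$ for all $c$, since the least $c$ with $A(c)\ne0$ would give a non-zero coefficient of $q^c$ in \eqref{formula}. Suppose $f\ne0$. Then $k\ge8$, and $C=\sup_n|f_n|n^{-k/2}$ is positive and finite. From $A(c)=0$ we get
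\[
\bigl|\lambda c^{k-1}+f_c\bigr|\le Cc^{k/2}\sum_{j\ge2}j^{1-k/2}\le Cc^{k/2}\bigl(\zeta(3)-1\bigr)\le\tfrac14Cc^{k/2}.
\]
Letting $c\to\infty$ gives $\lambda=0$. The same inequality then gives $C\le C/4$, a contradiction. Hence $f=0$ and $\lambda=A(1)=0$.
\end{proof}

\noindent{\bf Remark.} Suppose $\lambda=0$ and $f$ is a normalized eigenform of all Hecke operators, including $U_2$. The Hecke relations then turn the right-hand side of \eqref{formula} into $L(f,k-1)f$. For example,
\[
\eta(\tau)^8\eta(2\tau)^8=2880\,Q_{2,6}-3456\,Q_{4,4}.
\]
In this form \eqref{formula} is a relative of Manin's coefficients theorem \cite{m}, which expresses Hecke eigenvalues through periods summed over solutions of $ax+by=n$. Such sums also link modular symbols to products of Eisenstein series in the work of Borisov and Gunnells \cite{bg}, and functions like $\Phi$ are Fukuhara's generalized Dedekind symbols \cite{f}.

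\section{The double Eisenstein series with even indices}

\subsection{Definition and the harmonic product}

For $p\ge2$, let $\zeta^\even(p)$ and $\zeta^\odd(p)$ be the sums of $n^{-p}$ over the even and the odd $n>0$. A tilde on a single or double zeta value means division by $(2\pi i)^{\text{weight}}$. Put
\[
\ell(t)=\frac t{1-t},\qquad x=-e^{-X/2},\qquad y=-e^{-Y/2},
\]
and define $g_h,\,g_{h,j}\in\Q[[q]]$ by
\begin{equation}\label{gdef}
\begin{aligned}
g(X)&=\sum_{h\ge1}g_hX^{h-1}=-\frac12\sum_{m>0}\ell(xq^m),\\
g(X,Y)&=\sum_{h,j\ge1}g_{h,j}X^{h-1}Y^{j-1}=\frac14\sum_{m>n>0}\ell(xq^m)\,\ell(yq^n).
\end{aligned}
\end{equation}
Thus
\begin{equation}\label{lambert}
g_h=\frac{(-1)^h}{2^h(h-1)!}\sum_{u>0}(-1)^uu^{h-1}\frac{q^u}{1-q^u},\qquad G_r=\cz^\odd(r)+g_r .
\end{equation}
For even $r$ and $s$, the double Eisenstein series $G^{\odd\odd}_{r,s}$ of \cite[Definition~1]{kt} is the $q$-series\footnote{The signs in $g_{r,s}$ are misprinted in the statement of \cite[Theorem~2]{kt}. Ours are those of its proof and of \cite[\S3.3]{kt}. The series $\overline g^{\odd}_s$ of \cite{kt} equals $Dg_s/(2s)$.}
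\begin{equation}\label{def}
\begin{aligned}
G_{r,s}={}&\cz^{\odd\odd}(r,s)+g_{r,s}+\cz^\odd(s)\,g_r+\frac{\delta_{r,2}}{8s}Dg_s\\
&+\sum_{p=2}^{k-1}\left(\binom{p-1}{s-1}+(-1)^p\binom{p-1}{r-1}\right)\cz^\even(p)\,g_{k-p}.
\end{aligned}
\end{equation}
For $r\ge4$ this is the Fourier expansion of a sum over ordered pairs of points of $2\Z\tau+2\Z+1$, but we shall only use \eqref{def}.

\begin{prop}\label{harm}
We have $G_{r,s}+G_{s,r}+G_k=P_{r,s}$.
\end{prop}

\begin{proof}
We compute as in \cite[\S7]{gkz}. Split the product $g(X)g(Y)$ into the parts $m>n$, $m<n$ and $m=n$, and in the last part use $\ell(xt)\ell(yt)=\bigl(y\ell(xt)-x\ell(yt)\bigr)/(x-y)$. This gives
\begin{equation}\label{stuffle}
g(X)g(Y)=g(X,Y)+g(Y,X)+\frac{y+x}{4(y-x)}\bigl(g(X)-g(Y)\bigr)+\frac{g(X)+g(Y)}4 .
\end{equation}
By Euler's expansion of the cotangent,
\[
\frac{y+x}{4(y-x)}=\frac14\coth\frac{X-Y}4=\frac1{X-Y}-2\sum_{p\ge2,\ \mathrm{even}}\cz^\even(p)(X-Y)^{p-1}.
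\]
The coefficient of $X^{r-1}Y^{s-1}$ in \eqref{stuffle} is therefore
\[
g_rg_s=g_{r,s}+g_{s,r}+g_k+2\sum_{\substack{2\le p\le k-2\\ p:\ \mathrm{even}}}\left(\binom{p-1}{s-1}+\binom{p-1}{r-1}\right)\cz^\even(p)\,g_{k-p}.
\]
In $G_{r,s}+G_{s,r}$ the terms with odd $p$ cancel, and those with even $p$ give exactly the last term above. The proposition now follows from $\zeta^\odd(r)\zeta^\odd(s)=\zeta^{\odd\odd}(r,s)+\zeta^{\odd\odd}(s,r)+\zeta^\odd(k)$.
\end{proof}

\subsection{Double Eisenstein series and modular forms}

We write $\DE$ for the $\Q$-span of $G_{2,k-2},G_{4,k-4},\dots,G_{k-2,2}$, and $S_k^\Q(2)$ for $S_k(2)\cap\Q[[q]]$.

\begin{thm}[{\cite[Theorem~5]{kt}}]\label{main}
For every even $k\ge4$ the following hold.

1) The series $G_{r,k-r}$ $(r=2,4,\dots,k-2)$ are linearly independent over $\Q$. Thus $\dim\DE=k/2-1$.

2) We have $\Q\,G_k\oplus S_k^\Q(2)\subset\DE$.
\end{thm}

\begin{proof}
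We begin with 2). Summing Proposition~\ref{harm} over $r$ and using 1) of Theorem~\ref{basis}, we get
\[
\sum_r(G_{r,s}+G_{s,r})=\frac{k-1}2\,G_k-\Bigl(\frac k2-1\Bigr)G_k=\frac12\,G_k .
\]
So the span of the $[k/4]$ forms
\begin{equation}\label{sym}
G_{r,s}+G_{s,r}=P_{r,s}-G_k\qquad(r\le s)
\end{equation}
contains $G_k$, and hence every $P_{r,s}$. By Theorem~\ref{basis}, the forms \eqref{sym} are a basis of $M_k^0(2)$. Their Fourier coefficients are rational, so every element of $M_k^0(2)\cap\Q[[q]]$ is a rational combination of them. This proves 2).

For 1), suppose that $\sum_rc_rG_{r,s}=0$ with $c_r\in\Q$. In \eqref{def}, the terms with odd $p$ have purely imaginary Fourier coefficients, and all other terms have real ones. The $g_h$ are linearly independent over $\C$: by \eqref{lambert}, a relation among them gives a polynomial in $u$ vanishing at all positive integers. Taking imaginary parts, we therefore obtain
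\[
\sum_r\binom{p-1}{r-1}(c_{k-r}-c_r)=0\qquad(p=3,5,\dots,k-1).
\]
The equation for $p$ involves only $r\le p-1$, and $r=p-1$ occurs with coefficient $p-1$. By induction $c_r=c_{k-r}$ for all $r$. Our relation is thus a relation among the basis elements \eqref{sym}, and all $c_r$ vanish.
\end{proof}

\begin{cor}
For even $k\ge4$, the numbers $\zeta^{\odd\odd}(r,k-r)$ with $r=2,4,\dots,k-2$ span a $\Q$-vector space of dimension at most $k/2-1-\dim S_k(2)$.
\end{cor}

\begin{proof}
The constant term, multiplied by $(2\pi i)^k$, maps $\DE$ onto this space and kills $S_k^\Q(2)$. The latter is a hyperplane in the $\Q$-span of the forms \eqref{sym}, so its dimension is $[k/4]-1=\dim S_k(2)$.
\end{proof}

\noindent{\bf Remark.} The proof shows that $\sum_rc_rG_{r,s}$, with rational $c_r$, lies in $\Q\,G_k\oplus S_k^\Q(2)$ if and only if $c_r=c_{k-r}$ for all $r$.

\appendix
\section{The double shuffle relations for arbitrary indices}

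We now prove Theorems~3 and~1 of \cite{kt}. The first proof is the generating function computation of \cite[\S7]{gkz} (see also \cite{yz}), arranged so that all parities, and the real and imaginary parts, are treated at once. From now on $r,s\ge1$ are arbitrary, with $k=r+s\ge3$.

Identify $\even,\odd$ with $0,1\in\Z/2\Z$. Let $\alpha,\beta\in\Z/2\Z$ and $\gamma=\alpha+\beta$. Let $\zeta^{\alpha\beta}(r,s)$ be the sum of $m^{-r}n^{-s}$ over $m>n>0$ with $m\equiv\alpha$, $n\equiv\beta$. As in \cite{kt}, the divergent values are the following polynomials in a variable $T$:
\[
\zeta^\alpha(1)=\tfrac12\bigl(T-(-1)^\alpha\log2\bigr),\qquad
\zeta^{\alpha\beta}(1,s)=\zeta^\alpha(1)\zeta^\beta(s)-\zeta^{\beta\alpha}(s,1)-\delta_{\alpha,\beta}\zeta^\alpha(s+1).
\]
Define $g^\alpha(X)$ and $g^{\alpha\beta}(X,Y)$ by \eqref{gdef} with $x=(-1)^\alpha e^{-X/2}$ and $y=(-1)^\beta e^{-Y/2}$. Put
\begin{gather*}
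z^\alpha(X)=\sum_{p\ge1}\cz^\alpha(p)X^{p-1},\qquad
\overline g^\alpha_h=\frac{Dg_h^\alpha}{2h},\qquad
\overline g^\alpha(X)=\sum_{h\ge1}\overline g_h^\alpha X^{h-1},\\
G_h^\alpha=\cz^\alpha(h)+g_h^\alpha,\qquad
P_{r,s}^{\alpha\beta}=G_r^\alpha G_s^\beta+\tfrac14\bigl(\delta_{r,2}\,\overline g_s^\beta+\delta_{s,2}\,\overline g_r^\alpha\bigr).
\end{gather*}
The series $G_{r,s}^{\alpha\beta}$ is $\cz^{\alpha\beta}(r,s)$ plus the coefficient of $X^{r-1}Y^{s-1}$ in
\begin{align*}
K^{\alpha\beta}(X,Y)={}&g^{\alpha\beta}(X,Y)+z^\beta(Y)g^\alpha(X)-z^{\alpha+\beta}(X-Y)\bigl(g^\alpha(X)-g^\beta(Y)\bigr)\\
&+\tfrac14\bigl((X-Y)\overline g^\beta(Y)+X\overline g^\alpha(X)+g^\alpha(X)\bigr).
\end{align*}
This is \cite[Definition~1]{kt} with the terms containing the Bernoulli number $B_1$ left out. Their only effect is to add $g_s^\beta/8$ to $G^{\alpha\beta}_{1,s}$. If they are kept, then $(\delta_{r,1}g_s^\beta+\delta_{s,1}g_r^\alpha)/8$ must be added to $P^{\alpha\beta}_{r,s}$ below. This correction is present in the last lemma of \cite[\S3.3]{kt}, though not in the statement of \cite[Theorem~3]{kt}.

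\begin{thm}[{\cite[Theorem~3]{kt}}]
We have
\begin{equation}\label{ds}
P_{r,s}^{\alpha\beta}=G_{r,s}^{\alpha\beta}+G_{s,r}^{\beta\alpha}+\delta_{\alpha,\beta}G_k^\alpha
=\sum_{\substack{i+j=k\\ i,j\ge1}}\left(\binom{i-1}{r-1}G_{i,j}^{\gamma\beta}+\binom{i-1}{s-1}G_{i,j}^{\gamma\alpha}\right).
\end{equation}
\end{thm}

\begin{proof}
For the constant terms, truncate all zeta series at $N$. The truncated sums satisfy the first equality exactly. Hence they all differ by $O(N^{-1}\log N)$ from the values defined above, taken at $T=\sum_{n\le N}1/n$. For the second equality, sum the partial fraction expansion
\[
\frac1{m^rn^s}=\sum_{\substack{i+j=k\\ i,j\ge1}}\frac1{(m+n)^i}\left(\binom{i-1}{r-1}\frac1{n^j}+\binom{i-1}{s-1}\frac1{m^j}\right)
\]
over $m+n\le N$ with $m\equiv\alpha$, $n\equiv\beta$. This misses the terms $m,n\le N<m+n$ of the truncated product. If, say, $s\ge2$, each of these is at most $N^{-1}(n^{-2}+(mn)^{-1})$, and there are at most $n$ of them for a given $n$. So they contribute $O(N^{-1}\log^2N)$, and we let $N\to\infty$.

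The non-constant parts of the $P^{\alpha\beta}_{r,s}$ have the generating function $g^\alpha(X)g^\beta(Y)+L$, where
\[
L=z^\alpha(X)g^\beta(Y)+z^\beta(Y)g^\alpha(X)+\tfrac14\bigl(X\overline g^\beta(Y)+Y\overline g^\alpha(X)\bigr).
\]
With $Z=X-Y$, the definition of $K$ gives
\begin{align*}
K^{\alpha\beta}(X,Y)+K^{\beta\alpha}(Y,X)={}&L+g^{\alpha\beta}(X,Y)+g^{\beta\alpha}(Y,X)+\tfrac14\bigl(g^\alpha(X)+g^\beta(Y)\bigr)\\
&-\bigl(z^\gamma(Z)-z^\gamma(-Z)\bigr)\bigl(g^\alpha(X)-g^\beta(Y)\bigr).
\end{align*}
Identity \eqref{stuffle} holds for $g^\alpha(X)g^\beta(Y)$ with the same proof. Its factor $(y+x)/(4(y-x))$ is $\frac14\coth\frac Z4$ if $\alpha=\beta$, and $\frac14\tanh\frac Z4$ otherwise. In both cases it equals $\delta_{\alpha,\beta}/Z-z^\gamma(Z)+z^\gamma(-Z)$. This proves the first equality. Similarly, with $W=X+Y$,
\[
K^{\gamma\beta}(W,Y)+K^{\gamma\alpha}(W,X)=L+g^{\gamma\beta}(W,Y)+g^{\gamma\alpha}(W,X)+\tfrac12\bigl(W\overline g^\gamma(W)+g^\gamma(W)\bigr).
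\]
The last term is $\frac14\sum_{m>0}(m-1)\ell(xyq^m)$ up to a series independent of $X$ and $Y$, which does not matter since $k\ge3$. The three terms after $L$ are then the parts $u<v$, $u>v$ and $u=v$ of
\[
g^\alpha(X)g^\beta(Y)=\frac14\sum_{u,v,m,n>0}x^uy^vq^{um+vn}.
\]
This proves the second equality.
\end{proof}

\begin{thm}[{\cite[Theorem~1]{kt}}]
Let $k\ge4$ be even, and regard \eqref{ds} for $(\alpha,\beta)=(\odd,\odd),(\odd,\even)$ as linear relations among formal symbols. They imply the following.

1) We have $\sum_{r:\ \mathrm{even}}G^{\odd\odd}_{r,k-r}=\frac14G_k^\odd$.

2) For even $r$, the symbol $P^{\odd\even}_{r,k-r}$ lies in the $\Q$-span $V$ of $G_k^\odd$ and the $P^{\odd\odd}_{j,k-j}$ with $j$ even.
\end{thm}

\begin{proof}
We derive a three-term relation, the level $2$ analogue of the period relation for products in \cite{gkz}. Put $P^{\alpha\beta}(X,Y)=\sum_{r+s=k}P^{\alpha\beta}_{r,s}X^{r-1}Y^{s-1}$ and define $G^{\alpha\beta}(X,Y)$ likewise. Both are homogeneous of even degree. Let
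\[
p^{\alpha\beta}(X,Y)=P^{\alpha\beta}(X,Y)-P^{\alpha\beta}(-X,Y)=2\sum_{r:\ \mathrm{even}}P^{\alpha\beta}_{r,s}X^{r-1}Y^{s-1}.
\]
Take $X_1+X_2+X_3=0$ and $(\alpha_1,\alpha_2,\alpha_3)=(\odd,\odd,\even)$. Expand $\sum_{i<j}P^{\alpha_i\alpha_j}(X_i,X_j)$ by the last expression in \eqref{ds}, and $\sum_{i<j}P^{\alpha_i\alpha_j}(-X_i,X_j)$ by the middle one. Both give $\sum_{i\ne j}G^{\alpha_i\alpha_j}(-X_i,X_j)$, apart from the term containing $G_k^\odd$. Subtracting, we find
\[
p^{\odd\odd}(X_1,X_2)+p^{\odd\even}(X_1,X_3)+p^{\odd\even}(X_2,X_3)=-G_k^\odd\,\frac{X_1^{k-1}+X_2^{k-1}}{X_1+X_2}.
\]
At $(1,-1,0)$ this polynomial identity says $2\sum_{r:\ \mathrm{even}}P^{\odd\odd}_{r,s}=(k-1)G_k^\odd$. With the first equality of \eqref{ds}, this gives 1). Modulo $V$ the identity says $p^{\odd\even}(X_1+X_3,X_3)\equiv p^{\odd\even}(X_1,X_3)$. Hence $p^{\odd\even}(n,1)\equiv p^{\odd\even}(0,1)=0$ for every integer $n$. All coefficients of $p^{\odd\even}$ therefore lie in $V$, which is 2).
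\end{proof}

\end{document}
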